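\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\EE}{\mathbb E}
\newcommand{\PP}{\mathbb P}

\title[Rosenthal's space and the Kruglov property]
{Rosenthal's space and the Kruglov property: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $E$ be a rearrangement invariant space on $[0,1]$. Astashkin and Curbera proved that an upper estimate for one fixed sequence of independent three-valued random variables makes the Kruglov operator bounded from $E$ into $E''$. When $E$ has the Fatou property, they deduced the Johnson--Schechtman inequality in $E$ and, if $E'$ satisfies the same estimate, an isomorphism between $E$ and the associated space $Z_E$ on $(0,\infty)$. We give a short self-contained proof of all three assertions. The first is obtained by applying Poisson's limit theorem directly to the given sequence. The other two follow from a single bound for the compensated Poisson integral, by conditioning and by duality.
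\end{abstract}

\maketitle

\section{Introduction}

Let $E$ be a rearrangement invariant (r.i.) space on $[0,1]$, and let $Z_E$ be the space of measurable functions $f$ on $(0,\infty)$ for which
\[
\|f\|_{Z_E}:=\|f^*\chi_{[0,1]}\|_E+\|f^*\chi_{[1,\infty)}\|_{L^2}<\infty .
\]
Here $f^*$ is the non-increasing rearrangement of $|f|$; this quasinorm is equivalent to a norm \cite[\S2.f]{LT}. Fix disjoint sets $A_n\subseteq(0,\infty)$ whose Lebesgue measures satisfy
\begin{equation}\label{sets}
0<m(A_n)\le1,\qquad m(A_n)\to0,\qquad \sum_{n=1}^\infty m(A_n)=\infty .
\end{equation}
The closed span $\mathcal U_E$ of the functions $\chi_{A_n}$ in $Z_E$ is the generalized Rosenthal space of Johnson, Maurey, Schechtman and Tzafriri \cite{JMST}. For $E=L^p$, $p>2$, it is the space $X_p$, which Rosenthal \cite{R} realized inside $L^p$ as a span of independent three-valued random variables (r.v.'s).

Behind this realization lies the inequality
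\begin{equation}\label{JS}
\bigg\|\sum_{n=1}^\infty x_n\bigg\|_E\le C\bigg\|\sum_{n=1}^\infty\overline x_n\bigg\|_{Z_E},
\end{equation}
in which the $x_n$ are independent symmetrically distributed r.v.'s and the $\overline x_n$ are disjoint copies of them on $(0,\infty)$. Johnson and Schechtman \cite{JS} established \eqref{JS} for spaces containing some $L^q$, $q<\infty$. Astashkin and Sukochev \cite{AS08,AS10} extended it to spaces with the Kruglov property (see Section~\ref{prel2}). The isomorphism $E\approx Z_E$ has a parallel history. It was obtained in \cite{JMST} for spaces with non-trivial Boyd indices, and by Astashkin \cite{A} when both $E$ and its K\"othe dual $E'$ have the Kruglov property.

Let $u_n$ be independent r.v.'s on $[0,1]$ such that $u_n$ takes each of the values $\pm1$ with probability $m(A_n)/2$ and vanishes otherwise. A very special case of \eqref{JS} reads
\begin{equation}\label{weak}
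\bigg\|\sum_{n\in S}a_nu_n\bigg\|_E\le C\bigg\|\sum_{n\in S}a_n\chi_{A_n}\bigg\|_{Z_E}
\quad\text{if }\ \sum_{n\in S}m(A_n)\le1,\ \ a_n\in\R .
\end{equation}
Astashkin and Curbera \cite[Theorem 1]{AC} discovered that this case already forces the Kruglov operator to be bounded from $E$ into $E''$. They concluded that, for a space with the Fatou property, \eqref{weak} implies \eqref{JS}, and that \eqref{weak} for both $E$ and $E'$ implies $E\approx Z_E$. The purpose of this note is to give a simpler proof of their theorem, which appears below as Theorem~\ref{main}.

The proof in \cite{AC} first transfers \eqref{weak} to independent indicators, using the Kwapie\'n--Rychlik inequality and several further comparisons of distributions. It then passes to arbitrary independent functions with small supports, using a discretization, a maximal inequality and a dilation argument. The three conclusions are finally read off from \cite[Theorem 22]{AS10}, \cite{AS08} and \cite[Theorem 2.4]{A}.

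We use none of these steps or theorems. Our observation is that, by \eqref{sets}, the sums occurring in \eqref{weak} themselves approximate the symmetrized compound Poisson law of any simple function. This gives the first assertion at once (Proposition~\ref{p1}). For the other two we bound the compensated Poisson integral $T\colon Z_E\to E$ directly from its Laplace transform (Proposition~\ref{p2}). A sum of independent mean zero r.v.'s is, up to a constant factor, a conditional expectation of such an integral, which gives \eqref{JS} (Proposition~\ref{p3}). The adjoint of $T$ is a left inverse of $T$, which gives the isomorphism (Proposition~\ref{p4}).

The tools are classical. Bounding the Kruglov operator through a limit in distribution goes back to Braverman \cite[\S1.6]{B} and to \cite[Theorem 3.5]{AS05}, where the approximating sums consist of identically distributed dilations of the given function. The use of a Poisson integral together with Pe\l czy\'nski's decomposition method is due to \cite[\S8]{JMST}; see also \cite[\S2.f]{LT}, \cite[\S9]{AS10} and \cite{A}. Our tail estimate is the usual argument of Prokhorov \cite{P} and Bennett \cite{Be}, and the conditioning in Proposition~\ref{p3} is Le Cam's Poissonization device \cite{LC}. Comparison of bounded sums with a Poisson variable is also used in \cite{ASZ}. Huang, Sukochev and Zanin \cite{HSZ}, in their noncommutative version of the isomorphism theorem, deduce a bound for the Poisson integral from that comparison. Here the deduction runs in the opposite direction, from the integral to the sums.

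\section{Preliminaries}

\subsection{Rearrangement invariant spaces}\label{prel1}
We follow \cite{KPS,LT} and work with real scalars. An r.i.\ space $E$ on $[0,1]$ is normalized by $\|\chi_{[0,1]}\|_E=1$, so that $\|x\|_{L^1}\le\|x\|_E\le\|x\|_{L^\infty}$. The norm of an r.v.\ depends only on its distribution, and any countable family of r.v.'s can be realized on $[0,1]$. We therefore use the notation $\PP$, $\EE$ freely.

A space $X$ has the \emph{Fatou property} if $\|x\|_X\le\liminf\|x_k\|_X$ whenever $x_k\to x$ a.e., with the understanding that $x\in X$ if the right-hand side is finite. Equivalently, $X=X''$ isometrically. The spaces $E'$ and $E''$ always have this property, and $\|x\|_{E''}\le\|x\|_E$. We need three standard facts about an r.i.\ space $X$ with the Fatou property.

\begin{enumerate}
\item[(F1)] If $\xi_k\to\xi$ in distribution, then $\|\xi\|_X\le\liminf\|\xi_k\|_X$. Indeed, $\xi_k^*\to\xi^*$ a.e.
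\item[(F2)] Conditional expectations are contractions on $X$ \cite[Theorem 2.a.4]{LT}.
\item[(F3)] If $c\ge1$ and $\PP(|\xi|>s)\le c\,\PP(|\eta|>s)$ for all $s>0$, then $\|\xi\|_X\le c\|\eta\|_X$ \cite[Ch.~II, \S4.3]{KPS}.
\end{enumerate}

Given $f\in Z_X$, choose a set $B$ of measure one such that $|f|\ge f^*(1)$ on $B$ and $|f|\le f^*(1)$ off $B$. With $g=f\chi_B$ and $h=f-g$ we have
\begin{equation}\label{split}
f=g+h,\qquad \|f\|_{Z_X}=\|g^*\|_X+\|h\|_{L^2},\qquad \|h\|_{L^\infty}\le\|g^*\|_X .
\end{equation}
In particular, $Z_X\subseteq L^1+L^2$.

\subsection{The Kruglov operator and the Poisson integral}\label{prel2}
Let $N,\tau_1,\tau_2,\dots$ be independent, where $N$ is Poisson with parameter $1$ and each $\tau_j$ is uniform on $[0,1]$. The \emph{Kruglov operator} is the positive linear operator
\[
Kf:=\sum_{j=1}^{N}f(\tau_j),\qquad f\in L^1[0,1],
\]
and $E$ has the \emph{Kruglov property} if $Kf\in E$ for every $f\in E$. Note that $K\chi_{[0,1]}=N$. Conditioning on $N$ and using $\EE N=\EE N(N-1)=1$, we find
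\begin{equation}\label{K}
\EE Kf=\int f,\qquad \operatorname{Cov}(Kf,Kg)=\int fg,\qquad
\EE e^{zKf}=\exp\int(e^{zf}-1).
\end{equation}
The second formula holds if $f\in L^1$ and $g\in L^\infty$, or if $f,g\in L^2$. The third holds for imaginary $z$, and also for real $z$ if $f$ is bounded.

Now repeat this construction independently on each interval $I_n=(n-1,n]$. That is, take independent r.v.'s $N_n$ and $\tau_{n,j}$, $n,j\in\N$, with $N_n$ distributed as $N$ and $\tau_{n,j}$ uniform on $I_n$. The \emph{compensated Poisson integral} of $f\in(L^1+L^2)(0,\infty)$ is
\[
Tf:=\sum_{n=1}^\infty T_nf,\qquad\text{where}\quad
T_nf:=\sum_{j=1}^{N_n}f(\tau_{n,j})-\int_{I_n}f .
\]
The terms $T_nf$ are independent and have mean zero. By \eqref{K}, $\EE|T_nf|\le2\int_{I_n}|f|$ and $\EE(T_nf)^2=\int_{I_n}f^2$, so the series converges in $L^1$. If $f$ is integrable and has bounded support, then \eqref{K} also gives, for the same values of $z$,
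\begin{equation}\label{T}
\EE e^{zTf}=\exp\int_0^\infty(e^{zf}-1-zf).
\end{equation}

\section{Rosenthal's space $\mathcal U_E$ and boundedness of the Kruglov operator}

We begin with the only step in which the sequence $\{u_n\}$ plays a role.

\begin{proposition}\label{p1}
Let $E$ be an r.i.\ space on $[0,1]$ in which \eqref{weak} holds, with constant $C$, for finite sets $S$. Then
\[
\|Kf\|_{E''}\le(2C+1)\|f\|_E,\qquad f\in E.
\]
\end{proposition}

\begin{proof}
First let $f=\sum_{j=1}^rb_j\chi_{B_j}$ with disjoint sets $B_j\subseteq[0,1]$. Put $\delta_k:=\sup_{n\ge k}m(A_n)$, so that $\delta_k\to0$. Since $\sum m(A_n)=\infty$, we can choose consecutive finite (possibly empty) blocks $S_1^k,\dots,S_r^k$ of indices $n\ge k$ such that
\[
m(B_j)-\delta_k\le\sum_{n\in S_j^k}m(A_n)\le m(B_j),\qquad j=1,\dots,r.
\]
Set $\xi_k:=\sum_jb_j\sum_{n\in S_j^k}u_n$. The rearrangement of $\sum_jb_j\sum_{n\in S_j^k}\chi_{A_n}$ does not exceed $f^*$, so \eqref{weak} gives $\|\xi_k\|_E\le C\|f\|_E$. Moreover, since $\log(1-x)=-x+O(x^2)$, for each $t\in\R$
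\[
\EE e^{it\xi_k}=\prod_{j=1}^r\prod_{n\in S_j^k}\big(1-m(A_n)(1-\cos tb_j)\big)
\longrightarrow\exp\int_0^1(\cos tf-1)=\big|\EE e^{itKf}\big| .
\]
Let $\xi_k'$ and $(Kf)'$ be independent copies of $\xi_k$ and $Kf$. Squaring the last relation shows that $\xi_k+\xi_k'\to Kf-(Kf)'$ in distribution. The conditional expectation of this limit given $Kf$ is $Kf-\int f$. Hence, by (F2) and (F1),
\[
\Big\|Kf-\int f\Big\|_{E''}\le\|Kf-(Kf)'\|_{E''}\le2C\|f\|_E .
\]
As $|\int f|\le\|f\|_E$, the estimate holds for simple functions.

For arbitrary $f\in E$, take simple functions $0\le f_k\uparrow|f|$. Then $Kf_k\uparrow K|f|\ge|Kf|$, and the Fatou property of $E''$ finishes the proof.
\end{proof}

\section{The Poisson integral on $Z_E$, sums of independent functions, and the isomorphism $E\approx Z_E$}

Both remaining assertions rest on the following estimate.

\begin{proposition}\label{p2}
Let $X$ be an r.i.\ space on $[0,1]$ with the Fatou property, and suppose that $\kappa:=\|K\|_{X\to X}<\infty$. Then
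\[
\|Tf\|_X\le34\,\kappa\,\|f\|_{Z_X},\qquad f\in Z_X .
\]
\end{proposition}

\begin{proof}
Note that $1=\EE N\le\|N\|_X\le\kappa$. Let $\|f\|_{Z_X}\le1$. Since $T(f\chi_{(0,l]})\to Tf$ in $L^1$ as $l\to\infty$, by (F1) we may assume that $f$ has bounded support. Write $f=g+h$ as in \eqref{split}.

Let $g_0$ be a function on $[0,1]$ distributed as $g$ is on $B$. By \eqref{K} and \eqref{T}, the r.v.'s $Tg$ and $Kg_0-\int g_0$ have the same characteristic function. Thus $\|Tg\|_X\le\kappa+1$.

Next, $|h|\le1$ and $\int h^2\le1$. For real $\lambda$, the power series of the exponential gives $e^{\lambda h}-1-\lambda h\le h^2e^{|\lambda|}$, and so $\EE e^{\lambda Th}\le\exp(e^{|\lambda|})$ by \eqref{T}. Apply Markov's inequality with $\lambda=\pm\log n$, where $n\in\N$. Since $(e/n)^n\le e$ and $n^n\ge n!$, we get
\[
\PP(|Th|>2n)\le2e^nn^{-2n}\le\frac{2e}{n!}=2e^2\,\PP(N=n).
\]
Taking $n=\lfloor s\rfloor+1$ yields
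\[
\PP\big(\tfrac12|Th|-1>s\big)\le2e^2\,\PP(N>s),\qquad s>0.
\]
By (F3), the positive part of $\frac12|Th|-1$ has norm at most $2e^2\kappa$, whence $\|Th\|_X\le2+4e^2\kappa$. Altogether, $\|Tf\|_X\le3+(1+4e^2)\kappa\le34\kappa$.
\end{proof}

Conditioning on the first point of each interval $I_n$ turns this into a bound for sums of independent functions.

\begin{proposition}\label{p3}
Let $E$ be an r.i.\ space on $[0,1]$ with the Fatou property, and suppose that $\kappa:=\|K\|_{E\to E}<\infty$. If $x_n\in E$ are independent mean zero r.v.'s with $\sum\overline x_n\in Z_E$, then $\sum x_n$ converges a.e., and \eqref{JS} holds with constant $54\kappa$.
\end{proposition}

\begin{proof}
We may take $\overline x_n(t)=x_n(t-n+1)\chi_{I_n}(t)$. For $f_l:=\sum_{n\le l}\overline x_n$ we have
\[
Tf_l=\sum_{n=1}^l\sum_{j=1}^\infty\chi_{\{N_n\ge j\}}\,\overline x_n(\tau_{n,j}),
\]
where the series converges absolutely in $L^1$. The terms with $j\ge2$ have mean zero and are independent of $(\tau_{1,1},\dots,\tau_{l,1})$. Since $\PP(N_n\ge1)=1-e^{-1}$, it follows that
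\[
\EE\big(Tf_l\,\big|\,\tau_{1,1},\dots,\tau_{l,1}\big)=(1-e^{-1})\sum_{n=1}^l\overline x_n(\tau_{n,1}).
\]
The last sum is distributed as $\sum_{n\le l}x_n$. By (F2) and Proposition~\ref{p2},
\[
\bigg\|\sum_{n=1}^lx_n\bigg\|_E\le\frac{34\kappa}{1-e^{-1}}\,\|f_l\|_{Z_E}
\le54\kappa\bigg\|\sum_{n=1}^\infty\overline x_n\bigg\|_{Z_E}.
\]
In particular, the partial sums form an $L^1$-bounded martingale and so converge a.e. The Fatou property gives \eqref{JS}.
\end{proof}

When Proposition~\ref{p2} applies to $E'$ as well, the adjoint of $T$ provides a left inverse.

\begin{proposition}\label{p4}
Let $E$ be an r.i.\ space on $[0,1]$ with the Fatou property. If $K$ is bounded on $E$ and on $E'$, then $E\approx Z_E$.
\end{proposition}

\begin{proof}
By Proposition~\ref{p2}, $T$ is bounded from $Z_E$ into $E$, and also from $Z_{E'}$ into $E'$, say with norm $M$. By a test function we mean a bounded measurable function on $(0,\infty)$ with bounded support.

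Fix $\xi\in E$. For measurable $A\subseteq I_n$ we have $|T\chi_A|\le N_n+1\in E'$. By dominated convergence, $A\mapsto\EE(\xi\,T\chi_A)$ is a finite signed measure on $I_n$, and it vanishes on null sets. The Radon--Nikodym theorem thus provides a locally integrable function $Q\xi$, depending linearly on $\xi$, such that
\[
\int_0^\infty y\,Q\xi=\EE(\xi\,Ty)\qquad\text{for all test functions }y.
\]
Put $D:=M\|\xi\|_E$. Replacing $y$ by $|y|\operatorname{sign}Q\xi$, we obtain
\begin{equation}\label{dual}
\int_0^\infty|y\,Q\xi|\le D\|y\|_{Z_{E'}} .
\end{equation}

To see that $Q$ maps $E$ boundedly into $Z_E$, split the truncation $\min(|Q\xi|,k)\chi_{(0,k]}$, $k\in\N$, as $g+h$ according to \eqref{split}, with $B\subseteq(0,k]$. Inequality \eqref{dual} for functions $y$ supported on $B$ gives $\|g^*\|_E=\|g^*\|_{E''}\le D$. Hence $\|h\|_{L^\infty}\le D$, and \eqref{dual} with $y=h$ gives
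\[
\|h\|_{L^2}^2\le D\|h\|_{Z_{E'}}\le D\big(D+\|h\|_{L^2}\big),
\]
so that $\|h\|_{L^2}\le2D$. Letting $k\to\infty$ and using the Fatou property of $E$ and $L^2$, we get $\|Q\xi\|_{Z_E}\le3M\|\xi\|_E$.

Now let $f\in Z_E$ and $A\subseteq I_n$. The r.v.\ $Tf-T_nf$ has mean zero and is independent of $T\chi_A=T_n\chi_A$. Therefore, by the covariance formula in \eqref{K},
\[
\int_AQTf=\EE(Tf\cdot T\chi_A)=\EE(T_nf\cdot T_n\chi_A)=\int_Af .
\]
Thus $QT$ is the identity of $Z_E$, and so $E\approx Z_E\oplus V$ for some Banach space $V$.

On the other hand, multiplication by $\chi_{(0,1]}$ projects $Z_E$ onto a copy of $E$, so $Z_E\approx E\oplus W$ for some $W$. Also $E\approx E\oplus E$ (halve $[0,1]$ and dilate) and $Z_E\approx Z_E\oplus Z_E$ (separate the intervals $I_n$ with even and odd $n$). Consequently,
\[
E\approx Z_E\oplus Z_E\oplus V\approx Z_E\oplus E\approx E\oplus E\oplus W\approx Z_E .\qedhere
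\]
\end{proof}

We can now assemble the theorem of Astashkin and Curbera.

\begin{theorem}\label{main}
Let $E$ be an r.i.\ space on $[0,1]$, let $\{A_n\}$ satisfy \eqref{sets}, and suppose that \eqref{weak} holds with a constant $C$ for all finite sets $S\subseteq\N$ such that $\sum_{n\in S}m(A_n)\le1$.
\begin{enumerate}
\item[(a)] The Kruglov operator is bounded from $E$ into $E''$, with norm at most $2C+1$.
\item[(b)] If $E$ has the Fatou property, then it has the Kruglov property. Moreover, \eqref{JS} holds, with constant $54(2C+1)$, for every sequence of independent mean zero (in particular, symmetrically distributed) r.v.'s in $E$.
\item[(c)] If, in addition to the assumptions of \textup{(b)}, inequality \eqref{weak} holds with $E'$ in place of $E$, then $E\approx Z_E$.
\end{enumerate}
\end{theorem}

\begin{proof}
Part (a) is Proposition~\ref{p1}. If $E$ has the Fatou property, then $E''=E$ isometrically, so $\|K\|_{E\to E}\le2C+1$ and (b) follows from Proposition~\ref{p3}. Since $E'$ always has the Fatou property, under the assumptions of (c) Proposition~\ref{p1} shows that $K$ is bounded on $E'$ too. Proposition~\ref{p4} then applies.
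\end{proof}

\begin{remark}
In \cite{AC}, inequality \eqref{weak} is assumed for infinite sets $S$ as well, and (b) is stated for symmetrically distributed r.v.'s. Theorem~\ref{main} therefore contains \cite[Theorem 1]{AC}.
\end{remark}

\end{document}
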